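\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Ancient solutions to the affine curve shortening flow]{A two-point estimate and convex compact ancient solutions to the affine curve shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of S.~Chen's theorem that shrinking ellipses are the only convex compact ancient solutions to the affine curve shortening flow. One application of the maximum principle shows that the affine distance between two points of the curve becomes symmetric at a universal rate. On an ancient solution it is therefore symmetric, which forces the affine curvature to be constant. The proof uses only calculus. It needs no rescaling, compactness, convergence theorem, Harnack inequality or isoperimetric inequality.
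\end{abstract}

\maketitle

\section{Introduction}

A smooth family of embeddings $X(\cdot,t):S^1\to\mathbb{R}^2$ moves by the affine curve shortening flow (ACSF) if
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=\kappa^{\frac13}\mathbf{n},
\end{equation}
where $\kappa$ denotes the curvature and $\mathbf{n}$ the inward unit normal. The flow commutes with unimodular affine maps. It contracts closed curves to points, and their limiting shape is an ellipse. This is due to Sapiro and Tannenbaum \cite{ST} for convex curves and to Angenent, Sapiro and Tannenbaum \cite{AST} for embedded ones. Andrews \cite{An1} proved the analogous statement for convex hypersurfaces.

A solution is called ancient if it is defined on an interval $(-\infty,T)$. For the ordinary curve shortening flow, convex ancient solutions were studied by Wang \cite{Wang}, and the compact ones were classified by Daskalopoulos, Hamilton and Sesum \cite{DHS}. For affine normal flow of hypersurfaces of dimension at least two, Loftin and Tsui \cite{LT} obtained the classification from Andrews' estimate $|C|^2\le c/(t-t_0)$ for the cubic form, by sending the initial time $t_0$ to $-\infty$. The cubic form of a curve vanishes identically, so this argument says nothing about ACSF. The planar case was settled by Chen \cite{Chen}, who gave two proofs, and by Ivaki \cite{Iv}. Chen takes a limit of affine rescalings as $t\to-\infty$, and then applies the convergence theorem above, the monotonicity of the affine isoperimetric ratio, and the affine isoperimetric inequality with its equality case. Ivaki identifies a backward limit by means of the Harnack inequality, integral estimates and a theorem of Petty, and concludes with the convergence theorem and the monotonicity of the area product.

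Here we supply a substitute for the cubic form, so that the direct strategy of \cite{LT} works for curves. For two points $p\neq q$ of a strictly convex curve, consider the affine distance
\[
a(p,q)=\kappa(p)^{-\frac13}\langle X(q)-X(p),\mathbf{n}(p)\rangle>0 .
\]
The identity $a(p,q)=a(q,p)$ holds on conics. This is Liouville's theorem that the two tangent segments from a point to a conic are proportional to the cube roots of the radii of curvature at the points of contact. We show that every closed convex solution existing since time $t_0$ satisfies
\begin{equation}\label{est}
\bigl|a(p,q)^{-\frac12}-a(q,p)^{-\frac12}\bigr|<(t-t_0)^{-\frac12}.
\end{equation}
The use of the maximum principle for functions of two points goes back, in this subject, to work such as Huisken's distance comparison \cite{Hu} and Andrews' noncollapsing estimate \cite{An3}; see the survey \cite{Br}. The function $a(\cdot,q)$ is the affine support function with origin $X(q)$, and its evolution for a fixed origin is used in \cite{Iv}. We have not found \eqref{est} in the literature.

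As in \cite{Chen}, we also state the result for the level set equation
\begin{equation}\label{level}
\operatorname{div}\Bigl(\frac{Du}{|Du|}\Bigr)=\frac{1}{|Du|^3}.
\end{equation}
A convex function $u$ on an open convex set $\Omega\subset\mathbb{R}^2$ is complete if $u\to\infty$ at $\partial\Omega$. If it also has compact level sets, then its sublevel sets are compact and it attains its minimum. A solution is understood to be smooth and to satisfy \eqref{level} off its minimum set. That set must have empty interior, since the equation, which reads $u_2^2u_{11}-2u_1u_2u_{12}+u_1^2u_{22}=1$, cannot hold where $u$ is locally constant.

\begin{theorem}[Chen \cite{Chen}]\label{main}
Every convex compact ancient solution of \eqref{flow} is a shrinking ellipse: there are $A\in SL(2,\mathbb{R})$, $c\in\mathbb{R}^2$ and $T_*\ge T$ such that the curve at time $t$ is
\begin{equation}\label{ellipse}
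\bigl\{x:\tfrac34|A(x-c)|^{\frac43}=T_*-t\bigr\}.
\end{equation}
Likewise, every complete convex solution of \eqref{level} with compact level sets has the form $u(x)=\min u+\frac34|A(x-c)|^{\frac43}$.
\end{theorem}

\section{Proof of the main theorem}

Let $X$ be a closed convex solution of \eqref{flow}, oriented counterclockwise. We begin by recalling the standard affine description of the flow \cite{ST}, with proofs.

First, $\kappa>0$. Indeed, the speed $V=\kappa^{1/3}=\langle X_t,\mathbf{n}\rangle\ge0$ is smooth. If $\sigma$ is Euclidean arclength, the variation formula $\kappa_t=V_{\sigma\sigma}+\kappa^2V$ gives $V_{\sigma\sigma}=(3VV_t-V^6)V$. At a zero of $V$ we would also have $V_\sigma=0$. Uniqueness for linear ODEs would then give $V\equiv0$ at that time, which is impossible on a closed curve.

Write $[\cdot,\cdot]$ for the determinant and $x$ for the parameter on $S^1$. Affine arclength is $ds=\kappa^{1/3}d\sigma=g\,dx$, where $g^3=[X_x,X_{xx}]$. The vectors $\xi=X_s$ and $N=X_{ss}$ satisfy $[\xi,N]=1$. Differentiating, we see that $N_s=-\mu\xi$ for a function $\mu$, the affine curvature. Since $N-\kappa^{1/3}\mathbf{n}$ is tangent to the curve, after a time-dependent reparametrization we may assume that $X_t=N$. Then $X_{xt}=-\mu X_x$, so $(g^3)_t=-2\mu g^3$. As $\xi=X_x/g$, we obtain
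\begin{equation}\label{basic}
X_t=N,\qquad g_t=-\tfrac23\mu g,\qquad \xi_t=-\tfrac13\mu\xi .
\end{equation}

On $S^1\times S^1$ define, at each time,
\[
a=[\xi(p),X(q)-X(p)],\qquad b=[\xi(q),X(p)-X(q)],\qquad G=[\xi(p),\xi(q)].
\]
Thus $a$ is the affine distance from the introduction, $b(p,q)=a(q,p)$, and both are positive off the diagonal. Subscripts $p$ and $q$ will denote derivatives with respect to affine arclength in the first and second variable. These two derivatives commute. Put
\[
E=\partial_p-\partial_q,\qquad L=3\partial_t-E^2,\qquad R=a_{pq}-b_{pq}.
\]

\begin{lemma}\label{identities}
We have $a_q=G$, $b_p=-G$, and
\begin{gather}
a_{pp}=1-\mu(p)a,\quad b_{qq}=1-\mu(q)b,\quad a_{qq}=-b_{pq},\quad b_{pp}=-a_{pq},\label{second}\\
a\,a_{pq}=b+a_pa_q,\qquad b\,b_{pq}=a+b_pb_q,\label{mixed}\\
La=2R-4,\qquad Lb=-2R-4.\label{heat}
\end{gather}
Moreover, $b^{-1/2}-a^{-1/2}$ becomes continuous in $(p,q,t)$ if it is set equal to zero on the diagonal.
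\end{lemma}

\begin{proof}
Let $d=X(q)-X(p)$. Differentiating $a=[\xi(p),d]$ gives $a_p=[N(p),d]$, $a_q=G$, and
\[
a_{pp}=1-\mu(p)a,\qquad a_{pq}=[N(p),\xi(q)],\qquad a_{qq}=[\xi(p),N(q)].
\]
Exchanging $p$ and $q$ gives the derivatives of $b$, and \eqref{second} follows. In the basis $\xi(p),N(p)$, these formulas say that
\[
d=aN(p)-a_p\xi(p),\qquad \xi(q)=a_qN(p)-a_{pq}\xi(p).
\]
Hence $b=[d,\xi(q)]=a\,a_{pq}-a_pa_q$. Next, by \eqref{basic},
\[
3a_t=-\mu(p)a+3[\xi(p),N(q)-N(p)]=a_{pp}+3a_{qq}-4,
\]
so $La=2a_{pq}+2a_{qq}-4=2R-4$. The remaining identities in \eqref{mixed} and \eqref{heat} follow by exchanging $p$ and $q$, which preserves $L$ and changes the sign of $R$.

Finally, at $q=p$ we have $a=a_q=0$, $a_{qq}=1$ and $a_{qqq}=-\mu G=0$. Let $\ell$ be the affine length of the shorter arc between $p$ and $q$. Then $a$, and by symmetry $b$, equals $\frac12\ell^2+O(\ell^4)$, uniformly on compact time intervals. So $a^{-1/2}$ and $b^{-1/2}$ both equal $\sqrt2/\ell+O(\ell)$, and their difference is $O(\ell)$.
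\end{proof}

\begin{lemma}\label{key}
If the solution is smooth on $[t_0,T)$, then \eqref{est} holds for $t_0<t<T$.
\end{lemma}

\begin{proof}
Set $\alpha=a^{-1/2}$, $\beta=b^{-1/2}$ and $w=\beta-\alpha$. Since $w$ is antisymmetric in $(p,q)$, it is enough to prove that $w<(t-t_0)^{-1/2}$. This holds for $t$ close to $t_0$, because $w$ is continuous. If it ever fails, there is a first time $t$, and a point $(p,q)$ off the diagonal, at which $w=(t-t_0)^{-1/2}$. There $w_p=w_q=0$, $E^2w\le0$ and $w_t\ge-\frac12w^3$, so
\begin{equation}\label{lower}
Lw\ge-\tfrac32w^3 .
\end{equation}

We compute $Lw$ at this point. From $b_p=-G$, $a_q=G$ and $w_p=w_q=0$ we get
\[
\alpha_p=\beta_p=\tfrac12\beta^3G,\qquad \alpha_q=\beta_q=-\tfrac12\alpha^3G .
\]
In particular $E\alpha=E\beta=\frac12SG$, where $S=\alpha^3+\beta^3$. Also $a_pa_q/a=4\alpha_p\alpha_q/\alpha^4$, and similarly for $b$, so \eqref{mixed} becomes
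\[
a_{pq}=\frac{\alpha^2}{\beta^2}-\frac{\beta^3}{\alpha}G^2,\qquad
b_{pq}=\frac{\beta^2}{\alpha^2}-\frac{\alpha^3}{\beta}G^2 .
\]
Write $\beta^4-\alpha^4=wP$, where $P=(\alpha+\beta)(\alpha^2+\beta^2)$. Subtracting the last two identities gives
\begin{equation}\label{R}
R=-wP\Bigl(\frac{1}{\alpha^2\beta^2}+\frac{G^2}{\alpha\beta}\Bigr).
\end{equation}
By the chain rule, $L\alpha=-\frac12\alpha^3La-3(E\alpha)^2/\alpha$, and likewise for $\beta$. Thus \eqref{heat} yields
\[
Lw=2(\beta^3-\alpha^3)+SR+\frac34S^2G^2\Bigl(\frac1\alpha-\frac1\beta\Bigr).
\]
Inserting \eqref{R} and dividing by $w>0$, we find
\[
\frac{Lw}{w}=2(\alpha^2+\alpha\beta+\beta^2)-\frac{SP}{\alpha^2\beta^2}-\frac{SG^2}{\alpha\beta}\Bigl(P-\frac34S\Bigr).
\]
Since $P\ge S$, the last term may be dropped. The arithmetic-geometric mean inequality gives $S(\alpha+\beta)\ge4\alpha^2\beta^2$, that is, $SP\ge4\alpha^2\beta^2(\alpha^2+\beta^2)$. Therefore
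\[
\frac{Lw}{w}\le-2(\alpha^2-\alpha\beta+\beta^2)\le-2w^2,
\]
which contradicts \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Step 1. Each curve of an ancient solution is an ellipse. Letting $t_0\to-\infty$ in Lemma \ref{key}, we obtain $a\equiv b$. By \eqref{second},
\[
a_{pp}=b_{pp}=-a_{pq}=-b_{pq}=a_{qq}=b_{qq},
\]
and hence $\mu(p)a=\mu(q)a$. So $\mu$ depends only on $t$. The equation $\xi_{ss}=-\mu\xi$ has the nonconstant periodic solution $\xi$, so $\mu>0$. Integrating it gives
\[
X=c+v_1\cos(\sqrt\mu\,s)+v_2\sin(\sqrt\mu\,s),
\]
with vectors $c,v_1,v_2$ depending only on $t$. This is an ellipse centered at $c$, and $N=-\mu(X-c)$.

Step 2. The ellipses shrink homothetically. The center $c$ is the mean of $X$ with respect to the probability measure $ds/\int ds$ on $S^1$. This measure is independent of $t$, because $g_t=-\frac23\mu(t)g$. Thus $c'$ is the mean of $X_t=X_{ss}$, which is zero. It follows that $(X-c)_t=-\mu(t)(X-c)$, so all the ellipses are dilates of one another about $c$. Choose $A\in SL(2,\mathbb{R})$ so that $A(X-c)$ describes circles, of radius $r(t)$. These circles also move by ACSF, since the equation $X_t=X_{ss}$ is invariant under unimodular affine maps. So $r'=-r^{-1/3}$, and \eqref{ellipse} follows.

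Step 3. Let $u$ be as in the second statement, normalized so that $\min u=0$. For every $t<0$ the set $\{u=-t\}$ is a smooth closed convex curve on which $Du\ne0$. Its curvature is $\operatorname{div}(Du/|Du|)$, and its inward normal speed is $1/|Du|$. By \eqref{level}, these curves form a convex compact ancient solution on $(-\infty,0)$. They are therefore given by \eqref{ellipse} with some $T_*\ge0$. The minimum set of $u$ is then $\{\frac34|A(x-c)|^{4/3}\le T_*\}$. Since it has empty interior, $T_*=0$. Hence $\Omega=\mathbb{R}^2$ and $u=\frac34|A(x-c)|^{4/3}$.
\end{proof}

\emph{Remark.} As in \cite{Chen,Iv}, we have worked with smooth solutions. Nothing is gained by allowing generalized ones: by \cite{An1,An2}, the flow starting from the boundary of any bounded open convex set is smooth and strictly convex at all later times before extinction. Chen's second proof also recovers the theorem of Loftin and Tsui for compact hypersurfaces of higher dimension, which we do not consider here.

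\end{document}
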